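\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\nc}{{\bf L}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sm}{\setminus}

\begin{document}
\title[The range of validity of Chapoton's identity]
{On the range of validity of Chapoton's $F=M$ identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapoton's identity relates the face numbers of a cluster complex to the
M\"obius function of a noncrossing partition lattice. We extend it to all
simplicial fans which are cut out by shards and show that its original
form holds exactly when every intersection of shards is a simplicial
cone. We deduce the complete lists of nonkissing complexes, of initial
clusters of simply laced finite type and of Coxeter complexes for which
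this happens. In particular, a conjecture of A.~Garver and T.~McConville
is disproved.
\end{abstract}

\maketitle

\section{The results}
\label{intro}

Let $\Phi$ be a finite root system of rank $n$ with reflection group $W$.
F.~Chapoton \cite{Ch} associated a polynomial $F(x,y)$ to the cluster
complex $\Delta(\Phi)$ of \cite{FZ} and a polynomial $M(x,y)$ to the
noncrossing partition lattice $\nc_W$, and conjectured that
\begin{equation}
(1-y)^n \, F\Big(\frac{x+y}{1-y}, \frac{y}{1-y}\Big) \ = \ M(-x,-y/x).
\label{eq:main}
\end{equation}
This was proved by C.A.~Athanasiadis \cite{At}. A Fuss--Catalan extension,
proposed by D.~Armstrong \cite{Ar}, was established in \cite{Kr, KM, Tz},
and a new approach to (\ref{eq:main}) was found by P.~Biane and
M.~Josuat-Verg\`es \cite{BJ}.

The complex $\Delta(\Phi)$ is realized by a Cambrian fan \cite{RS}, whose
walls assemble into convex cones called shards, and N.~Reading \cite{Re}
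showed that the intersections of these shards form a lattice isomorphic to
$\nc_W$. Many other fans have shards, so that both sides of
(\ref{eq:main}) make sense for them. A.~Garver and T.~McConville \cite{GM}
conjectured the identity for the fans of nonkissing complexes (Conjecture
6.4 in the arXiv version) and verified it for the shapes contained in a
$3 \times 4$ rectangle. The purpose of this paper is to determine when
(\ref{eq:main}) holds and what replaces it when it does not.

Let $\Delta$ be a complete fan in $\RR^n$; its $n$-dimensional cones are
called chambers. Suppose that the union of the other cones is written as
a finite union of $(n-1)$-dimensional polyhedral cones, called
\emph{shards}. A shard is \emph{basic at} a point $p$ if its relative
interior contains $p$. We call $\Delta$ a \emph{shard fan} if the
following hold for every $p \in \RR^n$.
\begin{enumerate}
\itemsep=0pt
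\item[(S1)] The shards basic at $p$ have linearly independent normal vectors.
\item[(S2)] If a shard contains $p$, then its smallest face containing $p$
is an intersection of shards basic at $p$.
\item[(S3)] The coordinate hyperplanes are shards and the negative orthant
is a chamber.
\end{enumerate}
Simplicial hyperplane arrangements, their lattice quotients (among them
all Cambrian fans) and the $g$-fans of $\tau$-tilting finite algebras
(among them the fans of nonkissing complexes) are shard fans; see Section
\ref{pre}.

Let $\nc$ be the lattice of all intersections of shards, ordered by
reverse inclusion $\preceq$, with $\hat 0 = \RR^n$ and $\hat 1 = \{0\}$.
It is graded by the codimension $r$, and we denote its M\"obius function
by $\mu$. If $\nu(\sigma)$ is the number of vectors $-e_1,\dots,-e_n$
which lie in $\sigma$, then the $F$-triangle and the $M$-triangle are
\[ F(x,y) = \sum_{\sigma \in \Delta} x^{\dim \sigma - \nu(\sigma)}
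y^{\nu(\sigma)}, \qquad
M(x,y) = \sum_{C \preceq D} \mu(C,D) \, x^{r(D)} y^{r(C)}. \]
For a Cambrian fan these are the polynomials of Chapoton. Given $C \in
\nc$, let $d(C)$ be the dimension of $C$ modulo its lineality space and
let $f_C(x) = \sum_D x^{\dim C - \dim D}$, where $D$ runs over the
(nonempty) faces of $C$. A cone is called \emph{simplicial} if it is
linearly isomorphic to the product of an orthant and a linear space.

\begin{theorem}
For every simplicial shard fan the left-hand side of {\rm (\ref{eq:main})}
is equal to
\begin{equation}
\sum_{C \preceq D} \mu(D, \hat 1) \, (-x)^{n - r(D)} y^{r(C)},
\label{eq:dual}
\end{equation}
and the right-hand side exceeds it by
\begin{equation}
\sum_{C \in \nc} (x+y)^{r(C)} \big( f_C(x) - (1+x)^{d(C)} \big),
\label{eq:defect}
\end{equation}
which is a polynomial with nonnegative coefficients.
\label{thm:main}
\end{theorem}

\begin{theorem}
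The following are equivalent for an arbitrary shard fan.
\begin{enumerate}
\itemsep=0pt
\item[(i)] Identity {\rm (\ref{eq:main})} holds.
\item[(ii)] All cones in $\Delta$ and all cones in $\nc$ are simplicial.
\item[(iii)] Every interval of $\nc$ is rank-symmetric.
\end{enumerate}
If $\Delta$ is simplicial, they are also equivalent to the case $y=0$ of
{\rm (\ref{eq:main})}.
\label{thm:iff}
\end{theorem}

The intervals of $\nc_W$ are self-dual, so the theorem of \cite{At} is a
special case of the implication (iii) $\Rightarrow$ (i). We work out
condition (ii) completely for three families.

A \emph{shape} is a finite induced subgraph $\lambda$ of the grid
$\mathbb{Z}^2$. A vertex is \emph{interior} if its four neighbors belong
to $\lambda$, and a \emph{segment} is a path of interior vertices,
possibly of length zero, with steps to the south and east.

\begin{theorem}
Identity {\rm (\ref{eq:main})} fails for the nonkissing complex of
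$\lambda$ if and only if there is a segment such that the north and west
neighbors of its first vertex and the south and east neighbors of its last
vertex are all interior. In particular it holds for the $k \times m$
rectangle if and only if $\min(k,m) \le 3$.
\label{thm:grid}
\end{theorem}

Next let $\Phi$ be irreducible and simply laced, and let an arbitrary
cluster, with quiver $Q$, take over the role of the negative simple roots.
The $g$-fan of the cluster-tilted algebra of $Q$ realizes $\Delta(\Phi)$
with this cluster as the negative orthant \cite{AIR}, and $\nc$ is the
lattice of wide subcategories of the algebra.

\begin{theorem}
Identity {\rm (\ref{eq:main})} holds for the cluster with quiver $Q$ if
and only if the underlying graph of $Q$ is one of the following:
\begin{enumerate}
\itemsep=0pt
\item[(a)] a tree or a cycle;
\item[(b)] a triangle with at most one pendant path at each vertex;
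\item[(c)] a square with at most one pendant path at each of two opposite
vertices and nothing attached to the other two;
\item[(d)] a pentagon or a hexagon with one pendant edge.
\end{enumerate}
\label{thm:cluster}
\end{theorem}

\begin{theorem}
Identity {\rm (\ref{eq:main})} holds for the Coxeter complex and the shard
intersection order of $W$ if and only if every irreducible component of
$W$ has rank at most $3$ or type $A_4$.
\label{thm:cox}
\end{theorem}

The proofs of Theorems \ref{thm:main} and \ref{thm:iff} (Section
\ref{proof}) rest on a factorization of the order of $\nc$ into two
relations, one with Eulerian and one with Boolean intervals. These are
geometric counterparts of the orders $\ll$ and $\sqsubset$ which were used
in \cite{BJ} to study the triangles of $\nc_W$. As in \cite{At}, the fan
is compared with the lattice by assigning an element of $\nc$ to each cone
and counting faces in links. The three classifications are proved in
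Sections \ref{grid}--\ref{cox}. We do not treat the Fuss--Catalan
extension, nor the analogue of Theorem \ref{thm:cluster} for root systems
which are not simply laced.

\section{Shard intersections and fans}
\label{pre}

In the first three parts of this section $\Delta$ is a shard fan. The
relative interior of a cone $C$ is denoted by $C^\circ$. Standard facts on
posets and polyhedra can be found in \cite{Sta} and \cite{Zi}.

\subsection{The lattice $\nc$.}

\begin{lemma}
Let $\sigma \in \Delta$ and $p \in \sigma^\circ$. Let $X_1,\dots,X_k$ be
the shards basic at $p$ and set $X_I = \bigcap_{i \in I} X_i$ for $I
\subseteq [k] = \{1,\dots,k\}$.
\begin{enumerate}
\itemsep=0pt
\item[(i)] If $p \in C \in \nc$, then the smallest face of $C$ containing
$p$ is one of the $X_I$. In particular $\nc$ is closed under taking faces.
\item[(ii)] The elements $C \in \nc$ with $p \in C^\circ$ are the $X_I$.
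They form a Boolean lattice and $r(X_I) = |I|$.
\item[(iii)] Every $C \in \nc$ is a union of cones of $\Delta$. The
smallest one which contains $\sigma$ is $c(\sigma) = X_{[k]}$, and $\dim
c(\sigma) = \dim \sigma$.
\item[(iv)] The lineality space of $C \in \nc$ is spanned by the vectors
$-e_i$ which lie in $C$.
\end{enumerate}
\label{lem:local}
\end{lemma}
\begin{proof}
The smallest face at $p$ of an intersection of cones is the intersection
of their smallest faces at $p$, so (i) follows from (S2). Near $p$ the
shard $X_i$ coincides with a hyperplane $H_i$, so (ii) follows from (i)
and (S1).

Let $K = H_1 \cap \cdots \cap H_k$. By (S2) the tangent cone at $p$ of
every shard through $p$ is invariant under translation by $K$. The tangent
cone at $p$ of a chamber through $p$ is the closure of a component of the
complement of the union of these cones. It is therefore invariant under
$K$ and lies on one side of each $H_i$, so its lineality space is $K$.
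This lineality space is also the span of $\sigma$. Hence $\sigma$ and
$X_{[k]}$ coincide near $p$. By (i), for any $C \in \nc$ the set $C \cap
\sigma^\circ$ is then open, as well as closed, in $\sigma^\circ$, and
(iii) follows.

By (S1) and (S3) the shards basic at $0$ or at $-e_i$ are the coordinate
hyperplanes through that point. By (i) the smallest face of $C$ containing
such a point is a coordinate subspace, and hence the lineality space of
$C$. This gives (iv).
\end{proof}

\subsection{The M\"obius function.}
We work in the incidence algebra of $\nc$, with unit $\delta$ and zeta
function $\zeta$. For an element $\alpha$ of this algebra let
$\alpha_x(C,D) = \alpha(C,D) \, x^{r(D)-r(C)}$; the map $\alpha \mapsto
\alpha_x$ preserves products. Let $\varphi(C,D) = 1$ if $D$ is a face of
$C$, let $\beta(C,D) = 1$ if $D^\circ \subseteq C^\circ$, and let both
functions vanish otherwise.

\begin{lemma}
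We have $\zeta = \varphi \beta$, $\beta_x \beta_t = \beta_{x+t}$ and
$\mu_{-x} = \beta_x \varphi_x$.
\label{lem:mu}
\end{lemma}
\begin{proof}
If $D \subseteq C$, then by convexity there is exactly one face $E$ of $C$
with $D^\circ \subseteq E^\circ$, and $E \in \nc$. This is the first
equality. The relation defined by $\beta$ is transitive, and its intervals
are Boolean by Lemma \ref{lem:local} (ii), applied at a point of
$D^\circ$. This gives the second. Euler's relation for face lattices reads
$\varphi_{-x} \varphi_x = \delta$, so the inverse of $\zeta_{-x} =
\varphi_{-x} \beta_{-x}$ is $\beta_x \varphi_x$.
\end{proof}

The proof shows also that $\nc$ is graded by $r$. In particular every $C
\in \nc$ equals $c(\sigma)$ for any cone $\sigma \subseteq C$ of full
dimension. The last equality of the lemma extends to all intervals the
computation of M\"obius numbers in \cite{Re}. Since $\zeta(\hat 0, C) =
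\beta(\hat 0, C) = 1$ for all $C$, we have
\begin{equation}
(\zeta_y \beta_x)(\hat 0, C) \ = \ (x+y)^{r(C)}.
\label{eq:bottom}
\end{equation}

\subsection{Links and face numbers.}
Let $\kappa = \beta \varphi \beta$.

\begin{lemma}
For $\sigma \in \Delta$ and $C \in \nc$, the number of cones $\tau
\supseteq \sigma$ of $\Delta$ with $c(\tau) = C$ is equal to $\kappa(C,
c(\sigma))$.
\label{lem:links}
\end{lemma}
\begin{proof}
Call this number $N(C)$. We claim that
\[ \sum_{E \succeq C} (-1)^{r(E) - r(C)} N(E) \ = \sum_{\sigma \subseteq
\tau \subseteq C} (-1)^{\dim C - \dim \tau} \ = \ \beta(C, c(\sigma)). \]
The first equality follows from Lemma \ref{lem:local} (iii). For the
second we may assume that $\sigma \subseteq C$. The tangent cone of $C$ at
$p \in \sigma^\circ$ is subdivided by those of the cones $\tau$ in the
sum. By Euler's relation the sum is $1$ if this tangent cone is a linear
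space, that is, if $p \in C^\circ$, and $0$ otherwise. This proves the
claim. Multiplying by the inverse $\mu_{-1} = \beta \varphi$ of
$\zeta_{-1}$ we get the result.
\end{proof}

Let $\ell(C) = n - r(C) - d(C)$ be the dimension of the lineality space of
$C$. For nonkissing complexes, formula (\ref{eq:FH}) below amounts to the
$F=H$ theorem of \cite{GM}.

\begin{corollary}
For every $\sigma \in \Delta$ we have
\begin{equation}
\sum_{\tau \supseteq \sigma} u^{n - \dim \tau} \ = \sum_{C \supseteq
\sigma} (1+u)^{r(C)}.
\label{eq:h}
\end{equation}
If $\Delta$ is simplicial, then
\begin{equation}
F(x,y) \ = \ \sum_{C \in \nc} x^{r(C)} (1+x)^{d(C)} (1+y)^{\ell(C)}.
\label{eq:FH}
\end{equation}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:links} the left-hand side of (\ref{eq:h}) is the value
of $\zeta_u \kappa = \zeta_u \beta \zeta$ at $(\hat 0, c(\sigma))$, and we
apply (\ref{eq:bottom}). For $J \subseteq [n]$ let $\sigma_J$ be the cone
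spanned by the $-e_j$ with $j \in J$ and let $g_J(x) = \sum_{\tau
\supseteq \sigma_J} x^{\dim \tau - |J|}$. The binomial theorem,
(\ref{eq:h}) with $u = 1/x$ and Lemma \ref{lem:local} (iv) give
\[ F(x,y) \ = \ \sum_J (y-x)^{|J|} g_J(x) \ = \ \sum_{C \in \nc}
(1+x)^{r(C)} x^{d(C)} y^{\ell(C)}. \]
If $\Delta$ is simplicial, the Dehn--Sommerville equations for the link of
$\sigma_J$ state that $g_J(x) = (-1)^{n-|J|} g_J(-1-x)$. Hence $F(x,y) =
(-1)^n F(-1-x,-1-y)$ and (\ref{eq:FH}) follows.
\end{proof}

\begin{lemma}
If $\Delta$ is simplicial, then $\zeta_t \, \mu_{-x} = \beta_x \,
\varphi_{x+t} \, \beta_t$.
\label{lem:comm}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:links}, $(\kappa_t \kappa_x)(C, c(\sigma))$ is the sum
of $t^{\dim \tau - \dim \rho} x^{\dim \rho - \dim \sigma}$ over all chains
$\sigma \subseteq \rho \subseteq \tau$ in $\Delta$ with $c(\tau) = C$. The
cones $\rho$ between $\sigma$ and $\tau$ form a Boolean lattice, so
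$\kappa_t \kappa_x = \kappa_{x+t}$. In view of Lemma \ref{lem:mu} this
reads $\beta_t \, \zeta_t \, \mu_{-x} \, \beta_x = \beta_t \, \beta_x \,
\varphi_{x+t} \, \beta_t \, \beta_x$, and the outer factors are
invertible.
\end{proof}

\subsection{Hyperplane arrangements.}
Let $\mathcal A$ be an essential simplicial arrangement, with coordinates
chosen so that the base region $B$ is the negative orthant. Let $\mathcal
A_p$ consist of the hyperplanes through $p$. Its \emph{basic} hyperplanes
are the walls of its region containing $B$; they are linearly independent.
The shards of \cite{Re} are obtained by cutting each $H \in \mathcal A$
along $\bigcap \mathcal A_q$ whenever $\mathcal A_q$ has rank two and
contains $H$ as a nonbasic hyperplane.

A hyperplane $H \in \mathcal A_p$ contains a shard basic at $p$ if and
only if it is basic in $\mathcal A_p$. Indeed, a basic hyperplane is not
cut within $\mathcal A_p$. Conversely, suppose that $H$ is not cut within
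$\mathcal A_p$ and choose a region $R$ of $\mathcal A_p$ with wall $H$
which is separated from $B$ by as few hyperplanes as possible. If $R
\not\supseteq B$, then another wall $H'$ of $R$ separates it from $B$, and
the lowest region around the codimension two face $R \cap H \cap H'$ has
$H$ as a wall, contrary to the choice of $R$. This proves (S1) and (S3).

By \cite[Section 4]{Re} every face $C$ of a shard is an intersection of
shards, and is in fact the intersection of the lower shards of a region
$R$ (those containing the facets which separate $R$ from $B$). These
shards are basic at a generic point of the face of $R$ which they cut out,
and hence, by convexity, at all points of $C^\circ$. This proves (S2).

Now take a lattice congruence of the poset of regions which removes no
wall of $B$. The quotient fan is cut out by the unremoved shards, and (S1)
and (S3) are inherited. We use two more results of \cite{Re}: a shard
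which cuts an unremoved shard along a facet is unremoved, and if $C$ is an
intersection of unremoved shards, then the lower shards of the
corresponding region $R$ are unremoved (the minimal elements of the
congruence classes form a join-sublattice of the shard intersection
order). By the first, all facets, and hence all faces, of an unremoved
shard are intersections of unremoved shards. By the second, (S2) holds.

\subsection{Algebras.}
\label{alg}
Let $\Lambda$ be a $\tau$-tilting finite algebra over an algebraically
closed field, given by a quiver with $n$ vertices and relations. For
$\theta \in \RR^n$ and a module $M$ let $\theta(M) = \sum_v \theta_v \dim
M_v$ and
\[ \Theta(M) \ = \ \{ \theta : \theta(M) = 0 \text{ and } \theta(N) \le 0
\text{ for all submodules } N \subseteq M \}. \]
The module $M$ is $\theta$-\emph{semistable} if $\theta \in \Theta(M)$,
and $\theta$-\emph{stable} if moreover $M \neq 0$ and the inequalities are
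strict for $N \neq 0, M$. We use the following results \cite{As, BST, Mi,
Yu}. The $g$-fan of $\Lambda$ is complete and simplicial and has the
negative orthant as a chamber. If $\theta \in \sigma^\circ$ for a cone
$\sigma$ of this fan, then there are exactly $n - \dim \sigma$ stable
modules and their dimension vectors are linearly independent. The cones
$\Theta(S)$, where $S$ is a brick, have dimension $n-1$, and their
intersections form a lattice isomorphic to that of the wide subcategories.

We take these cones as shards. The smallest face of $\Theta(M)$ containing
$\theta$ consists of the $\theta' \in \Theta(M)$ which vanish on all
submodules $N$ with $\theta(N) = 0$. Every such $N$ is filtered by
$\theta$-stable Jordan--H\"older factors of $M$, so this face is the
intersection of the $\Theta(S)$ over these factors $S$. It follows that
the shards basic at $\theta$ are those of the $\theta$-stable modules and
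that (S1)--(S3) hold. It follows also that $\nc$ is the set of all cones
$\Theta(M)$, and that every $C \in \nc$ has the form $\Theta(U) =
\bigcap_{S \in U} \Theta(S)$, where $U$ is a set of $r(C)$ modules which
are stable throughout $C^\circ$. We call $U$ the \emph{semibrick of} $C$.
Every nonzero homomorphism between its members is an isomorphism.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:iff}}
\label{proof}

\noindent
\emph{Proof of Theorem \ref{thm:main}.} Substituting in (\ref{eq:FH}) we
get
\begin{equation}
(1-y)^n \, F\Big(\frac{x+y}{1-y}, \frac{y}{1-y}\Big) \ = \ \sum_{C \in
\nc} (x+y)^{r(C)} (1+x)^{d(C)}.
\label{eq:proof1}
\end{equation}
By Lemma \ref{lem:comm}, the polynomial (\ref{eq:dual}) is the value at
$(\hat 0, \hat 1)$ of $\zeta_y \, \zeta \, \mu_{-x} = \zeta_y \, \beta_x
\, \varphi_{1+x} \, \beta$. Since $\beta(D, \hat 1) = 1$ exactly when $D$
is a linear space, we have $(\varphi_{1+x} \, \beta)(C, \hat 1) =
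(1+x)^{d(C)}$. By (\ref{eq:bottom}), therefore, (\ref{eq:dual}) is equal
to (\ref{eq:proof1}). Lemma \ref{lem:mu} and (\ref{eq:bottom}) give also
\begin{equation}
M(-x,-y/x) \ = \ \sum_{D \in \nc} (\zeta_y \, \beta_x \, \varphi_x)(\hat
0, D) \ = \ \sum_{C \in \nc} (x+y)^{r(C)} f_C(x),
\label{eq:proof2}
\end{equation}
and subtraction yields (\ref{eq:defect}). Finally, $C$ is, modulo its
lineality space, the cone over a polytope of dimension $d(C)-1$. Such a
polytope has at least as many faces of each dimension as the simplex, and
more facets unless it is a simplex. Thus $f_C(x) - (1+x)^{d(C)}$ has
nonnegative coefficients and vanishes exactly when $C$ is simplicial. \qed

\vspace{0.1 in}
\noindent
\emph{Proof of Theorem \ref{thm:iff}.} Each of the three conditions forces
$\Delta$ to be simplicial. Indeed, by (\ref{eq:h}) with $\sigma = \{0\}$,
the case $x=0$ of (\ref{eq:main}) reads $\sum_C y^{n - r(C)} = \sum_C
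y^{r(C)}$. Hence $\nc$ is rank-symmetric under either (i) or (iii). By
(\ref{eq:h}) again, $\Delta$ then has $|\nc|$ chambers and $\sum_C r(C) =
n |\nc| / 2$ cones of dimension $n-1$. Each of the latter lies in two
chambers and each chamber, being pointed, has at least $n$ facets. So each
has exactly $n$.

We may thus assume that $\Delta$ is simplicial. As we have just seen,
(\ref{eq:defect}) vanishes, identically or at $y=0$, exactly when (ii)
holds. Condition (iii) states that $\zeta_t$ commutes with $\zeta_{-x}$
or, equivalently, with $\mu_{-x}$. By Lemmas \ref{lem:mu} and
\ref{lem:comm},
\[ \mu_{-x} \, \zeta_t - \zeta_t \, \mu_{-x} \ = \ \beta_x \, (\varphi_x
\varphi_t - \varphi_{x+t}) \, \beta_t, \]
so (iii) is equivalent to $\varphi_x \varphi_t = \varphi_{x+t}$. This says
that all intervals in the face lattices of the cones $C \in \nc$ have the
rank numbers of Boolean lattices, which is the case exactly when these
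cones are simplicial. \qed

\vspace{0.1 in}
We say that an algebra \emph{satisfies} (\ref{eq:main}) if its $g$-fan
does, that is, if all cones $\Theta(M)$ are simplicial. These cones depend
only on the submodules of $M$. Moreover, the wide subcategories for a
Dynkin quiver form a lattice isomorphic to $\nc_W$ \cite{IT}. Hence we
have the following.

\begin{corollary}
If an algebra satisfies {\rm (\ref{eq:main})}, then so do its quotients.
All quotients of path algebras of Dynkin quivers satisfy
{\rm (\ref{eq:main})}. \qed
\label{cor:dynkin}
\end{corollary}

\section{Proof of Theorem \ref{thm:grid}}
\label{grid}

By a \emph{thin module} on a connected subquiver $s$ we mean one with a
line at each vertex of $s$, a nonzero map on each arrow of $s$, and zero
elsewhere. By Farkas' lemma its cone $\Theta(s)$ is generated by the
vectors $e_i - e_j$ for the arrows $i \to j$ of $s$, together with $\pm
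e_v$ for $v \notin s$. If $s$ is a tree, $\Theta(s)$ is defined by
$\theta(s) = 0$ and the inequalities $z(s,\alpha) \ge 0$ for the arrows
$\alpha$ of $s$, where $z(s,\alpha)$ is the sum of the $\theta_v$ over the
component of $s - \alpha$ containing the source of $\alpha$.

\begin{lemma}
Let $w$ be a path, with any orientation, and let four distinct further
vertices be joined to $w$ by one arrow each. Suppose that one of them,
$l$, is the source of its arrow and another one, $l'$, is the target of
its arrow. Let the tree $s$ consist of $w$, $l$ and those of the other two
vertices which are targets, and let $t$ consist of $w$, $l'$ and those
which are sources. Then $\Theta(s) \cap \Theta(t)$ is not simplicial.
\label{lem:square}
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_4$ be the coordinates of $\theta$ at $l$, $l'$ and the
other two vertices, with the signs reversed at the targets. If $w$ has $m$
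vertices, let $p_1,\dots,p_{m-1}$ be the proper partial sums of $\theta$
along $w$. Modulo its lineality space the cone is defined by $u_1 + u_2 =
u_3 + u_4$, by $u_i \ge 0$ and, for each $j$, by two inequalities which
bound $p_j$ from the same side by linear forms in the $u_i$. It has
dimension $m+2$ and at least $m+3$ facets.
\end{proof}

In a gentle algebra without loops the arrows at each vertex can be split
into two \emph{sides}, each having at most one incoming and at most one
outgoing arrow, so that the relations are the paths of length two which
lie within a side. A side with two arrows will be called a \emph{fork}. A
\emph{string} is a walk in the underlying graph which changes sides at
each intermediate vertex. It has two \emph{free sides}, the unused ones at
its ends (both sides of the vertex, if it has length zero). If no string
repeats a vertex, then the indecomposable modules are the thin modules on
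the strings \cite{BR}.

\begin{proposition}
Let $\Lambda$ be a gentle algebra without loops or $2$-cycles, in which no
string repeats a vertex. Then $\Lambda$ satisfies {\rm (\ref{eq:main})} if
and only if there is no string whose two free sides are forks.
\label{prop:gentle}
\end{proposition}
\begin{proof}
If $w$ is such a string, then by our hypotheses the arrows of the two
forks lead to four distinct vertices outside $w$. Lemma \ref{lem:square},
with $l, l'$ taken from the same fork, gives two strings $s, t$ such that
$\Theta(s) \cap \Theta(t)$ is not simplicial.

Suppose that there is no such string. Let $U$ be the semibrick of $C \in
\nc$, so that all $z(s,\alpha)$ with $s \in U$ are positive on $C^\circ$.
For a side $a$ of a vertex $v$ of $s$, let $o(s,a)$ be $z(s,\alpha)$,
$-z(s,\alpha)$ or $0$, according as $s$ uses the outgoing arrow $\alpha$
of $a$, the incoming arrow $\alpha$ of $a$, or neither. If $a'$ is the
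other side of $v$, then $o(s,a) + o(s,a') = \theta_v$ on $C$. For $\theta
\in C^\circ$ the sign of $o(s,a)$ determines how $s$ proceeds through $a$,
and its value determines the corresponding numbers at the next vertex.
Hence $o(s,a)$ determines $s$. Thus the numbers $o(s,a)$, for the strings
$s \in U$ through $v$, are distinct, and their order is the same
throughout $C^\circ$.

A \emph{gap at $v$} is a pair of consecutive strings in this order; the
two sides of $v$ give the same gaps. A \emph{gap at $\alpha$} is a pair of
consecutive terms among $0$ and the numbers $z(s,\alpha)$. The
\emph{width} of a gap is the difference of its two numbers, a linear form
which is positive on $C^\circ$. Every $z(s,\alpha)$ is a sum of widths, so
$C$ is defined within its span by the nonnegativity of the widths. A
vertex on $k \ge 1$ strings of $U$ has $k-1$ gaps, while an arrow on $k$
strings has $k$ gaps. Each string has one more vertex than it has arrows.
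Therefore, if $U$ covers $N$ vertices, the arrow gaps outnumber the vertex
gaps by $N - |U| = d(C)$.

Consider a gap $\{s,t\}$ at $v$ and a side $a$ of $v$. If $o(s,a) \,
o(t,a) < 0$, then $a$ is a fork and the width is the sum of the widths of
the lowest gaps at its two arrows. Otherwise $|o(s,a)|$ and $|o(t,a)|$
form a gap, of the same width, at an arrow of $a$, and we link these two
gaps. A vertex gap has at most one link at each side and an arrow gap has
at most one at each end. Hence a connected component of the resulting
graph traces a string, and so is a path. Its ends cannot both be vertex
gaps, for then both free sides of this string would be forks.

Consequently exactly $d(C)$ components have arrow gaps at both ends. Every
other component ends with a vertex gap, so its width is a sum of two
widths. By induction on the value at a fixed point of $C^\circ$, every
width is a sum of widths of components of the first kind. Thus $C$ has at
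most $d(C)$ facets and is simplicial.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:grid}.} Orient the edges between interior
vertices of $\lambda$ to the east and north, and take as relations the
paths of length two with one horizontal and one vertical arrow. The
$g$-fan of this gentle algebra is the fan of the nonkissing complex
\cite{BDMTY, PPP}. The sides of a vertex are $\{$north, west$\}$ and
$\{$south, east$\}$, so the strings are the segments $s$, and the cones
$\Theta(s)$ are the shards of \cite{GM}. The first statement is now
Proposition \ref{prop:gentle}. The interior vertices of the $k \times m$
rectangle form a $(k-1) \times (m-1)$ array, which has a segment as in the
theorem exactly when $k, m \ge 4$. \qed

\section{Proof of Theorem \ref{thm:cluster}}
\label{cluster}

Throughout this section $\Lambda$ is the cluster-tilted algebra of $Q$ and
$S_v$ is the simple module at $v$. We recall the following from
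\cite{BMR}. The graph of $Q$ is simple and all its chordless cycles are
oriented. An arrow lies on at most two of them; the complementary path is
zero if there is one, and the two complementary paths are proportional if
there are two. These are the defining relations. The number of
indecomposable modules is the number of positive roots.

\begin{lemma}
The validity of {\rm (\ref{eq:main})} does not depend on the orientation
of a pendant path of $Q$.
\label{lem:reflect}
\end{lemma}
\begin{proof}
It suffices to compare $Q$ with the quiver $Q'$ obtained by reversing the
arrows at a sink $v$. The cone $\Theta(M) \cap \{\theta_v \le 0\}$ is
equal to $\Theta(M)$ if $M_v \neq 0$ and arises from it by halving a
linear factor otherwise. It has $\Theta(M \oplus S_v)$ as a face. Hence
(\ref{eq:main}) holds for $Q$ if and only if this cone is simplicial for
all $M$ without a summand $S_v$. The same is true for $Q'$ with
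$\{\theta_v \ge 0\}$.

The reflection functor gives a bijection $M \mapsto M'$ between these
modules for $Q$ and $Q'$, where $M'_v$ is the kernel of $\bigoplus_{u \to
v} M_u \to M_v$. Let $\theta_v \le 0$ and put $\theta'_v = -\theta_v$,
$\theta'_u = \theta_u + \theta_v$ for $u \to v$ and $\theta'_u = \theta_u$
otherwise. For a subrepresentation $N$ of the restriction of $M$ to $Q-v$,
the best extensions for $\theta$ and $\theta'$ use at $v$ the image and
the kernel of $\bigoplus_{u \to v} N_u \to M_v$, respectively, and have
the same value. Since also $\theta(M) = \theta'(M')$, we have $\theta \in
\Theta(M)$ if and only if $\theta' \in \Theta(M')$.
\end{proof}

\begin{lemma}
The quivers in {\rm (c)} satisfy {\rm (\ref{eq:main})}.
\label{lem:D}
\end{lemma}
\begin{proof}
We may assume that $Q$ consists of a cycle $c \to a \to d \to b \to c$ and
paths $v_p \to \cdots \to v_0 = c$ and $w_q \to \cdots \to w_0 = d$. It
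has type $D_n$, with $n = p+q+4$ \cite{Va}. There are $(p+2)(p+3)$
\emph{left} indecomposable modules, supported on the Dynkin quiver with
vertices $a, b, v_0,\dots,v_p$, and likewise $(q+2)(q+3)$ \emph{right}
ones; only $S_a$ and $S_b$ are of both kinds. There are also the thin
modules on the paths joining some $v_j$ to some $w_k$ through $a$ or
through $b$, which we call $a$-\emph{strings} and $b$-\emph{strings}. This
makes $n(n-1)$ modules, so the list is complete. We use the coordinates
$\theta_a$, $\theta_b$, $o_j = \theta_{v_0} + \cdots + \theta_{v_j}$ and
$o'_k = \theta_{w_0} + \cdots + \theta_{w_k}$.

\vspace{0.1 in}
\noindent
{\bf Step 1.} Call an indecomposable module $S$ \emph{inner} if it
vanishes on the cycle. If it is not inner, its maps along the two paths
are injective, and we call $j$ a \emph{left jump} of $S$ if $\dim S_{v_j}
> \dim S_{v_{j+1}}$ (with $S_{v_{p+1}} = 0$). Right jumps are defined
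similarly. For a left jump $j$ and $i<j$, the thin module on
$v_{i+1},\dots,v_j$ is a quotient of $S$, so $o_i \le o_j$ on $\Theta(S)$.
Under these inequalities $\theta(N)$ does not decrease if each space
$N_{v_i}$ of a submodule $N$ is enlarged to $N_c \cap S_{v_i}$. Indeed,
the path contributes to $\theta(N)$ a sum of $\dim N_c$ terms $o_i$, and
each is replaced by some $o_j$ with $j \ge i$ a jump. Thus $\Theta(S)$ is
defined by these inequalities, their right analogues and the \emph{local
conditions}: $\theta(S) = 0$, and $\theta(N) \le 0$ for the submodules
enlarged along both paths. The local conditions involve only $\theta_a$,
$\theta_b$ and the coordinates at the jumps of $S$.

Let $U$ be a subset of the semibrick of an element of $\nc$, and let $J$
and $J'$ be the sets of left and right jumps of its noninner members. Let
$\Gamma(U)$ be the cone in the variables $\theta_a$, $\theta_b$,
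$(o_j)_{j \in J}$, $(o'_k)_{k \in J'}$ defined by the local conditions and
the requirement that both sequences be weakly increasing. We claim that
$\Theta(U)$ is the product of $\Gamma(U)$ and a simplicial cone.

Encode an inner member on $v_{h+1},\dots,v_j$ by the arc $(h,j)$, and $j
\in J$ by the arc $(-1,j)$. An arc imposes $o_i \le o_j$ for $h < i < j$
and, if $h \ge 0$, also $o_h = o_j$. Distinct arcs cannot satisfy $h' \le
h < j' \le j$ with $h \ge 0$, since the thin module on
$v_{h+1},\dots,v_{j'}$ would be a quotient of one member of $U$ and a
submodule of another. So arcs have distinct right ends, and only arcs
$(-1,j)$ pass over elements of $J$. Take the indices $i \notin J$ in
increasing order. If $i$ is the right end of an arc $(h,i)$, then every
arc over $i$ passes over $h$, so $o_i = o_h$ is the only new condition on
$o_i$. Otherwise let $(h,j)$ be the arc over $i$ with least right end, if
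there is one. All other arcs over $i$ pass over $j$, so $o_i \le o_j$ is
the only new condition, where $j \in J$ or else $o_j = o_h$ with $h<i$.
Hence each $o_i$ contributes a point, a half-line or a line as a factor.
The same holds for the other path, and the claim follows.

\vspace{0.1 in}
\noindent
{\bf Step 2.} Let $U$ be the semibrick of $C \in \nc$. If the paths $b \to
c \to a$ and $a \to d \to b$ both vanish on $U$, then $U$ consists of
modules over the gentle algebra with these two relations. There, a string
with a fork as a free side lies in a pendant path, and its other free side
is not a fork. So $C$ is simplicial by Proposition \ref{prop:gentle}.

By symmetry we may now assume that $b \to c \to a$ is nonzero on a left
module $X \in U$. Then $S_a$ is a submodule and $S_b$ is a quotient of
$X$. Since $a$ is a source and $b$ is a sink of the right quiver, the
right members of $U$ vanish at $a$ and $b$. Let $U_0$ be the set of left
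members. The cone $\Gamma(U_0)$ is simplicial, by Corollary
\ref{cor:dynkin} and Step 1, and on it we have
\begin{equation}
\theta_a \le 0 \le \theta_b \quad \text{and} \quad -\theta_b \le o_j \le
-\theta_a \ \text{ for all jumps $j$ of $U_0$.}
\label{eq:range}
\end{equation}
The first inequalities come from $X$. The others are clear from $\theta(S)
= 0$ if $\dim S_c = 1$. If $\dim S_c = 2$, then $S$ has two jumps $i<j$
and $o_i + o_j + \theta_a + \theta_b = 0$. The submodule generated by the
spaces at $v_j$ and $a$ gives $o_j \le -\theta_a$, and hence $o_i \ge
-\theta_b$.

Given (\ref{eq:range}), the local conditions of the remaining noninner
members, with left jump $j$ and right jump $k$, are
\[ o'_k = -\theta_a - o_j \le 0, \qquad o'_k = -\theta_b - o_j \ge 0,
\qquad o'_k = 0 \]
for an $a$-string, a $b$-string and a right module, respectively. By
stability, on $C^\circ$ these inequalities are strict and both sequences
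increase strictly. Hence in $J$ the jumps of the $b$-strings precede those
of $U_0$, which precede those of the $a$-strings. For the same reason,
distinct strings have distinct jumps on either path, the correspondence $j
\mapsto k$ reverses order, and a right module has its jump between those
of the $a$-strings and those of the $b$-strings. Thus the $o'_k$ can be
eliminated and their monotonicity is redundant. By (\ref{eq:range}),
$\Gamma(U)$ arises from $\Gamma(U_0)$ by adjoining one increasing sequence
of variables bounded below by $-\theta_a$ and one bounded above by
$-\theta_b$. It is the product of $\Gamma(U_0)$ and an orthant, so $C$ is
simplicial.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:cluster}.} We first show that the listed
quivers satisfy (\ref{eq:main}). Trees are Dynkin quivers, and (c) is
Lemma \ref{lem:D}. In (b) the algebra is gentle, its forks are the corners
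of the triangle, and Proposition \ref{prop:gentle} applies as in Step 2
above.

There remains a cycle $0 \to 1 \to \cdots \to k-1 \to 0$, either alone or,
for $k \in \{5,6\}$, with a pendant edge at $0$. Deleting any arrow of the
cycle leaves a Dynkin quiver, so it suffices to show that some such arrow
vanishes on the semibrick $U$ of a given $C \in \nc$. Suppose not. Cut the
cycle at $0$ to get the quiver $0 \to \cdots \to k$ and decompose the
members of $U$ into intervals on it. The relations exclude the interval
$[0,k]$. Choose an interval $[0,j]$, belonging to $S \in U$, with $j$
maximal; then $1 \le j < k$. Some interval $[i,j']$, belonging to $T \in
U$, contains the arrow $j \to j+1$, and $i \ge 1$ by maximality. The thin
module on $[i,j]$ is a quotient of $T$ and a proper submodule of $S$,
which is a contradiction.

Assume now that $Q$ is not in the list. We find a cone in $\nc$ which is
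not simplicial.

\vspace{0.1 in}
\noindent
{\bf Case 1.} Some $2$-connected component of $Q$ is neither an edge nor a
cycle. Such a component is built by successively gluing cycles along
single edges \cite{Sp}, so $Q$ has a full subquiver consisting of two
oriented cycles with one common arrow. A thin module on the remaining
arrows, with suitable scalars, satisfies the relations. The generators
$e_i - e_j$ of its cone obey exactly one linear relation, which has at
least two terms on each side. They are therefore all extreme, and the cone
is not simplicial.

In the other cases the cycles have no common edges, and the relations are
the paths of length $k-1$ in the cycles of length $k$.

\vspace{0.1 in}
\noindent
{\bf Case 2.} $Q$ has at least two cycles. Let $w$ be a shortest path
joining two distinct cycles. Apply Lemma \ref{lem:square} to the four
neighbors of the ends of $w$ on these cycles, with $l, l'$ on the same
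cycle. Each of $s, t$ has at most one arrow from any cycle, so the
relations hold.

\vspace{0.1 in}
\noindent
{\bf Case 3.} $Q$ has one cycle, and some vertex $v$ has two neighbors
farther from the cycle than itself. Apply Lemma \ref{lem:square} to these
two neighbors, the path $w$ from the cycle to $v$, and the neighbors $l,
l'$ on the cycle of the first vertex of $w$. The relations hold for the
same reason.

\vspace{0.1 in}
\noindent
{\bf Case 4.} $Q$ is a cycle of length $k$ with pendant paths at two or
more distinct vertices. As (b) and (c) are excluded, two of these vertices
are joined by a directed path $w$ with at most $k-3$ arrows. Apply Lemma
\ref{lem:square} to $w$, its predecessor $l$ and successor $l'$ on the
cycle, and the neighbors of its ends on the pendant paths. Each of $s,t$
has at most $k-2$ arrows of the cycle.

\vspace{0.1 in}
\noindent
{\bf Case 5.} $Q$ is a cycle, with arrows $i \to i+1$ modulo $k \ge 5$,
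and a single pendant path, which by Lemma \ref{lem:reflect} we may take to
be $\cdots \to v_2 \to v_1 \to 0$. Put $x_i = \theta_{-i}$, $y_i =
-\theta_i$ and $t_i = \theta_{v_i}$. If the path has at least two edges,
take the thin modules on
\[ [-2,1], \qquad [-1,2] \cup \{v_1, v_2\}, \qquad \{0, v_1\}. \]
After eliminating $\theta_0$, the intersection of their cones is given by
$x_1 + x_2 = y_1 + t_1$ and $x_1 + t_2 = y_1 + y_2$ in six nonnegative
variables. Otherwise $k \ge 7$, and we take the thin modules on
\[ [-3,2], \qquad [-1,0], \qquad [-2,3] \cup \{v_1\}, \qquad [0,1] \cup
\{v_1\}. \]
After eliminating $\theta_0$ and $t_1 = x_1 + y_1$ we get $x_2 + x_3 = y_2
+ y_1$ and $x_2 + x_1 = y_2 + y_3$, again in six nonnegative variables. In
both situations the relations hold, and modulo its lineality space the
cone has dimension four and five extreme rays. \qed

\section{Proof of Theorem \ref{thm:cox}}
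\label{cox}

The shard intersections for a product of groups are the products of those
for the factors, so by Theorem \ref{thm:iff} we may assume that $W$ is
irreducible. Cones of dimension at most two are simplicial, which settles
the case $n \le 3$.

If $n=4$, only the shards themselves can fail to be simplicial, so
(\ref{eq:main}) holds if and only if the coefficient of $xy$ in
(\ref{eq:defect}) vanishes. By Theorem \ref{thm:main} this coefficient is
$p_2 - p_3$, where $p_k$ counts the pairs $C \preceq D$ with $r(C) = 1$
and $r(D) = k$. Let $S$ be the set of simple reflections. By
\cite[Propositions 1.1 and 1.2]{Re} the lattice $\nc$ is in bijection with
$W$, in such a way that an element with descent set $J \subseteq S$ has
rank $|J|$ and its lower interval is the shard intersection order of the
parabolic subgroup $W_J$. Hence $p_k = \sum_{|J| = k} b(J) \, a(J)$, where
\[ b(J) = \sum_{K \subseteq J} (-1)^{|J \sm K|} \, [W : W_{S \sm K}],
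\qquad a(J) = \sum_{s \in J} \big( [W_J : W_{J \sm \{s\}}] - 1 \big) \]
count the elements of $W$ with descent set $J$ and the elements of $W_J$
with one descent. The function $a$ is additive over components and takes
the values $1$, $2m-2$, $11$, $23$, $59$ in types $A_1$, $I_2(m)$, $A_3$,
$B_3$, $H_3$. We obtain the following table.
\[ \begin{array}{c|ccccc}
 & A_4 & B_4 & D_4 & F_4 & H_4 \\ \hline
p_2 & 178 & 644 & 306 & 2036 & 26422 \\
p_3 & 178 & 642 & 300 & 2008 & 26076
\end{array} \]
Thus $A_4$ is the only irreducible type of rank four for which
(\ref{eq:main}) holds.

In type $A_5$ the shards $\{x_1 = x_6 \ge x_2, x_3, x_4, x_5\}$ and $\{x_2
= x_5 \le x_3, x_4\}$ of the braid arrangement intersect in a cone over a
square, so (\ref{eq:main}) fails. Every irreducible group of rank at least
five has a standard parabolic subgroup of type $A_5$, $B_4$ or $D_4$. Its
lattice $\nc$ therefore has a lower interval which violates condition
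(iii) of Theorem \ref{thm:iff}, and the proof is complete. \qed

\end{document}
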